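\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MTub}{MTub}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\inv}{inv}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}

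\title[Regular congruence uniform lattices]{Regular congruence uniform lattices need not be polytopal and have unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak order, the Cambrian lattices, finite lattices of torsion classes and the lattice of maximal tubings of the cycle are all congruence uniform, and each has the graph of a simple polytope as its Hasse diagram. We ask how much of this geometry is forced when the Hasse diagram of a congruence uniform lattice is $d$-regular. For every $d\geq4$ we construct such a lattice whose Hasse diagram is not the dual graph of any simplicial sphere. We also construct such lattices of arbitrarily large order dimension, which gives a strong negative answer to a question of Segovia. Both results are sharp in $d$. Finally, we show that the lattice of maximal tubings of a cycle on at least four vertices is not a lattice of torsion classes.
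\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a finite lattice. An element of $L$ has \emph{type} $(i,j)$ if it has $i$ lower covers and $j$ upper covers, and its \emph{degree} is then $i+j$. We call $L$ \emph{$d$-regular} if every element has degree $d$. By a theorem of Day \cite{Day}, $L$ is \emph{congruence uniform} if and only if it can be built from the one-element lattice by repeatedly doubling intervals. See Definition~\ref{def:doubling}. Every congruence uniform lattice is semidistributive.

Many of the central lattices of algebraic combinatorics are both regular and congruence uniform. These include the weak order of a finite Coxeter group, its Cambrian quotients, and the lattice $\tors\Lambda$ of torsion classes of a $\tau$-tilting finite algebra \cite{DIRRT}. Adenbaum, Barnard, Hlavacek, Kagy, Lesnevich, Nasr and Waddle \cite{A+} recently added the poset $\MTub(C_n)$ of maximal tubings of the cycle to this list. They point out that few examples are known outside the standard families, and they ask whether theirs also comes from an algebra.

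All of these examples share a geometric explanation. The Hasse diagram of $\MTub(C_n)$ is the graph of the cyclohedron \cite{BM}. That of $\tors\Lambda$ is the dual graph of a simplicial sphere \cite{DIJ}, and indeed the graph of a simple polytope \cite{Fei,AHIKM}. Regular quotients of the weak order on permutations are realized by simple quotientopes \cite{PS}. Hersh \cite{Her} gave a necessary condition for a lattice to be the oriented graph of a simple polytope: every open interval must be contractible or homotopy equivalent to a sphere. Every semidistributive lattice passes this test. One might therefore expect all regular congruence uniform lattices to come from polytopes. Our first main result shows that they need not even come from spheres.

\begin{thma}[Theorem~\ref{thm:sphere}]
For every $d\geq4$ there is a $d$-regular congruence uniform lattice whose Hasse diagram, as an undirected graph, is not the dual graph of any simplicial sphere. In particular it is not the graph of a simple polytope. For $d=4$ the lattice has $144$ elements, and its Hasse diagram is not the graph of any convex polytope.
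\end{thma}

Even without a polytope, one could hope that a $d$-regular lattice is $d$-dimensional as a poset. The \emph{order dimension} of a poset is the least number of linear orders whose intersection is the given order. For the weak order it equals the degree in type A \cite{Fla}, and in types B and D \cite{Rea}. Segovia \cite[Question~5.6]{Seg} asks whether every $d$-regular semidistributive lattice has order dimension $d$, and, if not, whether this holds for congruence uniform lattices. We show that no function of $d$ bounds the dimension.\footnote{I recall an announcement by D.~Poliakova that the dimension of the weak order exceeds the rank in some exceptional types, but I have not verified this reference. Such examples would answer Segovia's question as posed. They would leave open whether the dimension is bounded in each fixed degree.}

\begin{thmb}[Theorem~\ref{thm:dimension}]
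For every $d\geq4$ and every $k$ there is a $d$-regular congruence uniform lattice of order dimension at least $k$.
\end{thmb}

Both constructions rest on a feature of degree four. If an interval is a chain running from an element of type $(2,3)$ to an element of type $(3,2)$, then doubling it removes the excess degree at its two ends, while elements of type $(2,2)$ along the way keep their type. For Theorem~A we pair off the excess degree of a three-dimensional grid along overlapping chains. For Theorem~B we encode Burling's triangle-free graphs of large chromatic number \cite{Bur} by a family of intervals, double these intervals, and remove the excess degree along chains.

Neither phenomenon occurs in smaller degree, even for arbitrary lattices.

\begin{thmc}[Theorem~\ref{thm:three}]
For $d\leq3$, the Hasse diagram of every finite $d$-regular lattice is the graph of a simple $d$-polytope, and the order dimension of such lattices is bounded.
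\end{thmc}

We close by answering the question of \cite{A+} mentioned above.

\begin{thmd}[Theorem~\ref{thm:tors}]
For $n\geq4$ there is no finite-dimensional algebra $\Lambda$ with $\MTub(C_n)\cong\tors\Lambda$.
\end{thmd}

The sections are arranged as follows. Section~\ref{sec:doubling} records how doubling changes cover relations. In Section~\ref{sec:example} we build the lattice with $144$ elements, and in Section~\ref{sec:spheres} we prove Theorem~A. Section~\ref{sec:pipes} gives a criterion for extending a lattice to a $4$-regular one, and Section~\ref{sec:boxes} gives the version of Burling's construction that we need. These are combined in Section~\ref{sec:dimension} to prove Theorem~B. Sections~\ref{sec:three} and~\ref{sec:tors} prove Theorems~C and~D, and Section~\ref{sec:future} lists questions that remain open.

\section{Lattices and doubling}\label{sec:doubling}

All lattices that we construct are finite. We write $\lessdot$ for cover relations, which we also call \emph{edges}, and $\hat0$ and $\hat1$ for the extreme elements. The Boolean lattice of rank $m$ is $\mathbf 2^m$.

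\begin{definition}\label{def:doubling}
Let $\cI$ be a family of intervals of a lattice $K$. For $x\in K$, let $\cI(x)$ be the set of members of $\cI$ that contain $x$. The \emph{doubling} $K[\cI]$ consists of the pairs $(x,S)$ with $S\subseteq\cI(x)$, ordered by
\[
(x,S)\leq(y,S')\quad\text{if and only if}\quad x\leq y\ \text{ and }\ S\cap\cI(y)\subseteq S'.
\]
We say that $(x,S)$ lies \emph{over} $x$. If $\cI(x)$ is empty we keep the name $x$. If $\cI(x)=\{I\}$ we write $x^0=(x,\emptyset)$ and $x^1=(x,\{I\})$.
\end{definition}

For a single interval this is Day's construction. The set of elements over an interval is again an interval, so $K[\cI]$ is obtained by doubling one interval at a time. Hence $K[\cI]$ is congruence uniform whenever $K$ is. The map $x\mapsto(x,\emptyset)$ embeds $K$ in $K[\cI]$ as a subposet.

\begin{lemma}\label{lem:covers}
The edges of $K[\cI]$ are the following:
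\begin{enumerate}
\item $(x,S)\lessdot(x,S\cup\{I\})$, where $I\in\cI(x)\setminus S$;
\item $(x,S)\lessdot(y,S\cap\cI(y))$, where $x\lessdot y$ and $S\supseteq\cI(x)\setminus\cI(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a single interval $I$, the definition gives the edges $x^0\lessdot x^1$ and the following lifts of old edges. An edge inside $I$ appears in both copies. An edge going up into $I$ ends in the lower copy, and an edge going up out of $I$ starts in the upper copy. All other edges are unchanged. The general case follows by induction.
\end{proof}

In particular, an element outside the doubled intervals keeps its type. We will use the next consequence constantly.

\begin{lemma}\label{lem:chain}
Suppose that $x$ has type $(i,j)$, that $\cI(x)=\{I\}$, and that the interval $I$ is a chain. Then the types of $x^0$ and $x^1$ are as follows.
\[
\begin{array}{l|cc}
 &x^0&x^1\\\hline
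x\text{ is the bottom of }I\text{ but not the top}&(i,2)&(1,j)\\
x\text{ is neither the bottom nor the top}&(i,2)&(2,j)\\
x\text{ is the top of }I\text{ but not the bottom}&(i,1)&(2,j)\\
I=\{x\}&(i,1)&(1,j)
\end{array}
\]
\end{lemma}

Both of our constructions start from the following lattice.

\begin{definition}
Let $D_1,D_2,D_3$ be chains with at least two elements each. A \emph{corner} of $D_1\times D_2\times D_3$ is a point whose coordinates are all extreme. Let $\Grid(D_1,D_2,D_3)$ be the subposet of $D_1\times D_2\times D_3\times\{0,1\}$ consisting of all points $(c,1)$, together with the eight points $(c,0)$ for which $c$ is a corner. We abbreviate $(c,1)$ to $c$.
\end{definition}

If each $D_i$ has two elements, this is $\mathbf 2^4$. Doubling the interval $\{(c,1)\mid c_i=\min D_i\}$ lengthens $D_i$ by one. So $\Grid(D_1,D_2,D_3)$ is a congruence uniform lattice. Its Hasse diagram consists of a grid and a cube, with one edge from each vertex of the cube up to the matching corner of the grid.

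\section{A lattice with 144 elements}\label{sec:example}

This section constructs the lattice of Theorem~A in four rounds of doubling.

Let $K_0=\Grid(D,D,D)$ with $D=\{0,1,2,3\}$, and write grid points as words $abc$. The \emph{rotation} $abc\mapsto cab$ is an automorphism of $K_0$, and each round will be invariant under it. A word such as ${*}21$ denotes the line $\{021,121,221,321\}$, which is an interval. Up to rotation, the elements of $K_0$ whose degree is not $4$ are
\[
\begin{array}{ll}
011,\ 022,\ 021,\ 120&\text{of type }(2,3),\\
311,\ 322,\ 321,\ 231&\text{of type }(3,2),\\
111,\ 222,\ 121,\ 221&\text{of type }(3,3).
\end{array}
\]

\emph{Round 1.} Double the six lines ${*}11$, $1{*}1$, $11{*}$, ${*}22$, $2{*}2$, $22{*}$. In the resulting lattice, let $\lo{x}$ and $\hi{x}$ be the least and greatest elements over $x$.

By Lemma~\ref{lem:chain}, the elements over $011$, $022$, $311$ and $322$ have degree $4$. By Lemma~\ref{lem:covers}, an element $(111,S)$ or $(222,S)$ has type $(3,3)$ if $|S|\in\{0,3\}$, and type $(2,2)$ otherwise. The points $121$ and $221$ lie on one doubled line each, and these two lines are different. So the interval over ${*}21$ is a chain, whose elements we name as follows.
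\[
\begin{array}{cccccc}
p=021&q=\lo{121}&r=\hi{121}&s=\lo{221}&t=\hi{221}&u=321\\
(2,3)&(3,2)&(2,3)&(3,2)&(2,3)&(3,2)
\end{array}
\]
This chain and its two rotations are pairwise disjoint.

\emph{Round 2.} Double $[r,u]=\{r,s,t,u\}$ and its rotations. Among the new elements, $s^0$ has type $(3,2)$ and $t^1$ has type $(2,3)$. The element $r^0$ has type $(2,2)$, and the others also have degree $4$.

\emph{Round 3.} Since $r^1\not\leq s^0$, the interval $[p,s^0]$ is the chain $\{p,q,r^0,s^0\}$. Double it and its rotations. We concatenate superscripts, so that $r^0$ becomes $r^{00}$ and $r^{01}$. Among the new elements, $q^0$ has type $(3,2)$ and the others have degree $4$.

\emph{Round 4.} Up to rotation, the elements whose degree is still not $4$ are $120$ and $t^1$, of type $(2,3)$; $q^0$ and $231$, of type $(3,2)$; and $\lo{111},\hi{111},\lo{222},\hi{222}$, of type $(3,3)$. Double the edges $120\lessdot q^0$ and $t^1\lessdot231$ and their rotations, and double each of the last four elements as a one-element interval. These ten intervals are pairwise disjoint.

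Call the resulting lattice $E$.

\begin{proposition}\label{prop:E}
The lattice $E$ is congruence uniform and $4$-regular, and it has $144$ elements.
\end{proposition}
\begin{proof}
We obtained $E$ from $K_0$ by doubling intervals. By Lemma~\ref{lem:chain}, every element created in Round~4 has degree $4$. The lattice $K_0$ has $72$ elements, and the four rounds add $32$, $12$, $12$ and $16$ more.
\end{proof}

Let $w$ be the least element of $E$ over $122$. It is the rotation of $s^{00}$. Following Lemma~\ref{lem:covers} through the four rounds gives these complete lists of covers.
\begin{equation}\label{eq:covers}
\begin{array}{c|l|l}
\text{element}&\text{lower covers}&\text{upper covers}\\\hline
p^1&p^0&q^1,\ 031,\ \lo{022}\\
q^1&p^1,\ q^{01}&r^{01},\ \lo{131}\\
r^{01}&q^1,\ r^{00}&s^{01},\ r^1\\
r^1&r^{01}&s^1,\ \hi{131},\ w
\end{array}
\end{equation}
In the same way we obtain
\[
p^0\lessdot q^{00}\lessdot q^{01}\lessdot r^{00},\qquad
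031\lessdot\lo{131}\lessdot\hi{131},\qquad
s^{01}\lessdot s^1,\qquad \lo{022}\lessdot w.
\]
The last edge comes from the lower copy of the line ${*}22$. All of these edges appear in Figure~\ref{fig:E}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=1.05,>=stealth]
\node (p0) at (0,0) {$p^0$}; \node (q00) at (1,0) {$q^{00}$};
\node (q01) at (2,0) {$q^{01}$}; \node (r00) at (4,0) {$r^{00}$};
\node (p1) at (0,1.2) {$p^1$}; \node (q1) at (2,1.2) {$q^1$};
\node (r01) at (4,1.2) {$r^{01}$}; \node (s01) at (5.5,1.2) {$s^{01}$};
\node (a) at (0,2.4) {$031$}; \node (b) at (2,2.4) {$\lo{131}$};
\node (c) at (3,2.4) {$\hi{131}$}; \node (r1) at (4,2.4) {$r^1$};
\node (s1) at (5.5,2.4) {$s^1$};
\node (v) at (-1.3,3.4) {$\lo{022}$}; \node (w) at (4,3.4) {$w$};
\foreach \x/\y in {p0/q00,q00/q01,q01/r00,p0/p1,q01/q1,r00/r01,p1/q1,q1/r01,r01/s01,p1/a,q1/b,r01/r1,s01/s1,a/b,b/c,r1/c,r1/s1,p1/v,v/w,r1/w}
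{\draw[->] (\x)--(\y);}
\end{tikzpicture}
\caption{Part of the Hasse diagram of $E$. Arrows point to upper covers.}
\label{fig:E}
\end{figure}

\section{Spheres and polytopes}\label{sec:spheres}

The \emph{dual graph} of a simplicial sphere has the facets as its nodes, two facets being adjacent when they differ in one vertex. The graph of a simple polytope is the dual graph of the boundary of its polar. In this section we prove the following.

\begin{theorem}\label{thm:sphere}
For $d\geq4$, the lattice $E\times\mathbf 2^{d-4}$ is congruence uniform and $d$-regular, and its Hasse diagram is not the dual graph of a simplicial sphere. The Hasse diagram of $E$ is not the graph of any convex polytope.
\end{theorem}

Let $\Gamma$ be the dual graph of a simplicial $(d-1)$-sphere, and write $\sigma_a$ for the facet at a node $a$. For an edge $ab$, let $\delta(a,b)$ be the vertex of $\sigma_a$ that is not in $\sigma_b$. Then $b\mapsto\delta(a,b)$ is a bijection from the neighbors of $a$ to the vertices of $\sigma_a$.

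\begin{definition}
A path $(a,b,c,e)$ in $\Gamma$ is \emph{flat} if $\delta(b,a)=\delta(c,e)$. Equivalently,
\[
\sigma_a\cap\sigma_b\cap\sigma_c=\sigma_b\cap\sigma_c\cap\sigma_e.
\]
\end{definition}

For a fixed edge $bc$, flatness matches the other neighbors of $b$ bijectively with the other neighbors of $c$, since both sets are indexed by $\sigma_b\cap\sigma_c$. The next lemma is a version for spheres of an observation of Pfeifle, Pilaud and Santos \cite{PPS}, that induced cycles of length at most five in the graph of a simple polytope bound $2$-faces.

\begin{lemma}\label{lem:flat}
If $\Gamma$ has no triangles, then every path $(a,b,c,e)$ contained in a cycle of length $4$ or $5$ is flat.
\end{lemma}
\begin{proof}
Suppose that the path is not flat. There are a set $R$ of $d-3$ vertices and distinct vertices $\alpha,\beta,\gamma,\varepsilon\notin R$ such that
\[
\sigma_a=R\cup\{\mu,\beta,\varepsilon\},\quad
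\sigma_b=R\cup\{\beta,\varepsilon,\alpha\},\quad
\sigma_c=R\cup\{\varepsilon,\alpha,\gamma\},\quad
\sigma_e=R\cup\{\alpha,\gamma,\nu\},
\]
where $\mu\notin\sigma_b$ and $\nu\notin\sigma_c$. As there are no triangles, $\mu\neq\gamma$ and $\nu\neq\beta$. Thus $\sigma_a\cap\sigma_e\subseteq R\cup\{\mu\}$, and $a$ is not adjacent to $e$.

Suppose that $a$ and $e$ have a common neighbor $f$. Then $\mu=\nu$, and $\sigma_f$ consists of $R\cup\{\mu\}$, one of $\beta,\varepsilon$, and one of $\alpha,\gamma$. Since $f$ is adjacent to neither $b$ nor $c$, we get $\sigma_f=R\cup\{\gamma,\mu,\beta\}$. The five facets then form the join of $R$ with the five-vertex M\"obius strip. They cannot be oriented coherently, which is impossible in a sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Taking a product with $\mathbf 2$ is doubling the whole lattice, so the first assertion follows from Proposition~\ref{prop:E}.

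Suppose that the Hasse diagram $\Gamma$ is the dual graph of a simplicial sphere, necessarily of dimension $d-1$. Like every Hasse diagram, $\Gamma$ has no triangles. Identify $E$ with $E\times\{\hat0\}$. Across any edge of $E$, the neighbors outside $E$ are matched with each other by $4$-cycles.

Each of the edges $p^1q^1$, $q^1r^{01}$ and $r^{01}r^1$ lies on two cycles of length at most five in Figure~\ref{fig:E}. By Lemma~\ref{lem:flat} these cycles determine two pairs of the matching, and \eqref{eq:covers} then determines the last pair.
\[
\begin{array}{c|ll|l}
\text{edge}&\multicolumn{2}{c|}{\text{pairs given by short cycles}}&\text{remaining flat path}\\\hline
p^1q^1&p^0\leftrightarrow q^{01}&031\leftrightarrow\lo{131}&(\lo{022},p^1,q^1,r^{01})\\
q^1r^{01}&q^{01}\leftrightarrow r^{00}&\lo{131}\leftrightarrow r^1&(p^1,q^1,r^{01},s^{01})\\
r^{01}r^1&s^{01}\leftrightarrow s^1&q^1\leftrightarrow\hi{131}&(r^{00},r^{01},r^1,w)
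\end{array}
\]
Put $\gamma=\delta(r^{01},r^{00})$ and $\varepsilon=\delta(r^{01},r^1)$. These are distinct vertices of $\sigma_{q^1}\cap\sigma_{r^{01}}\cap\sigma_{s^{01}}$. By the first two flat paths, both belong to the facet at $\lo{022}$.

By the third flat path, $\delta(r^1,w)=\gamma$, so $\gamma\notin\sigma_w$. If $\varepsilon\in\sigma_w$, then $\sigma_w$ contains $\sigma_{r^{01}}\setminus\{\gamma\}$, and $r^{01},r^1,w$ form a triangle. So $\sigma_w$ misses two vertices of the facet at $\lo{022}$. This contradicts the edge $\lo{022}\lessdot w$.

Finally, a polytope with a $4$-regular graph is either a simple $4$-polytope or a $3$-polytope. In the second case Euler's formula gives a triangular face. Neither case is possible for $E$.
\end{proof}

\section{Pipes}\label{sec:pipes}

We now turn Lemma~\ref{lem:chain} into a general method for making a lattice $4$-regular.

\begin{definition}\label{def:pipes}
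A \emph{pipe} is an interval that is a chain with at least two elements. It \emph{starts} at its bottom, \emph{ends} at its top, and \emph{passes through} its other elements. A \emph{pipe system} for a lattice is an ordered list of pairwise edge-disjoint pipes with the following properties.
\begin{enumerate}
\item[(P1)] Every element has degree $4$ or has type $(2,3)$, $(3,2)$ or $(3,3)$. Every element of degree $4$ that lies on a pipe has type $(2,2)$.
\item[(P2)] Exactly one pipe starts at each element of type $(2,3)$ or $(3,3)$, and exactly one ends at each element of type $(3,2)$ or $(3,3)$. There are no other starts or ends.
\item[(P3)] No pipe passes through an endpoint of an earlier pipe.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pipes}
A lattice with a pipe system can be made $4$-regular by a sequence of interval doublings.
\end{proposition}
\begin{proof}
We induct on the number of pipes. If there are none, then the lattice is $4$-regular by (P1) and (P2). Otherwise, double the first pipe $I$.

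Let $J$ be another pipe. Its intersection with $I$ is empty or is an interval without edges. In the first case we keep $J$. If $I\cap J=\{x\}$, we replace $x$ in $J$ by $x^0$ if $J$ ends at $x$, by $x^1$ if $J$ starts at $x$, and by $x^0\lessdot x^1$ if $J$ passes through $x$. By Definition~\ref{def:doubling}, the result is again a pipe. By (P2), at most two lower edges of $x$ belong to pipes that pass through $x$. If $J$ passes through $x$, then so does $I$, by (P3). Hence the edge $x^0\lessdot x^1$ is used at most once, and the new pipes are edge-disjoint.

Let $x\in I$ have type $(i,j)$, and apply Lemma~\ref{lem:chain}. If $I$ passes through $x$, then $x^0$ has type $(i,2)$, and a pipe ends there exactly when $i=3$. Likewise $x^1$ has type $(2,j)$, and a pipe starts there exactly when $j=3$. If $I$ starts at $x$, then the statement about $x^0$ still holds, while $x^1$ has type $(1,3)$ and lies on no pipe, by (P2) and (P3). The top of $I$ is dual. Thus (P1) and (P2) are preserved. Property (P3) is inherited, and we have one pipe fewer.
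\end{proof}

\section{Boxes}\label{sec:boxes}

This section produces the families of boxes that will force large dimension. The construction is Burling's \cite{Bur}, in the language of probes used by Pawlik et al.\ \cite{PKK}. We give the proof because we need additional control over the positions of the boxes.

For closed real intervals, write $X\Subset Y$ if $X$ lies in the interior of $Y$.

\begin{definition}
A \emph{box} $B$ consists of closed bounded intervals $\xi(B)$ and $\eta(B)$ of positive length, together with real numbers $s(B)<t(B)<e(B)$, called \emph{times}. Two boxes \emph{meet} if the corresponding sets $\xi(B)\times\eta(B)\times[s(B),e(B)]$ intersect. A finite family of boxes is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Any two of the intervals $\xi(B)$ are equal, disjoint, or related by $\Subset$. The same holds for the intervals $\eta(B)$.
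\item[(A2)] If $\xi(A)\Subset\xi(B)$, then $e(A)<t(B)$. Boxes with equal $\xi$ have equal $t$ and equal $e$.
\item[(A3)] If $\eta(B)\Subset\eta(A)$, then $t(A)<s(B)$. Boxes with equal $\eta$ have equal $s$ and equal $t$.
\item[(A4)] Any two distinct boxes that meet can be named $A$ and $B$ so that $\xi(A)\Subset\xi(B)$ and $\eta(B)\Subset\eta(A)$.
\end{enumerate}
A coloring of the family is \emph{proper} if distinct boxes that meet have different colors.
\end{definition}

\begin{lemma}\label{lem:burling}
For every $k\geq1$ there is an admissible family all of whose proper colorings use at least $k$ colors.
\end{lemma}
\begin{proof}
A \emph{probe} is a pair $(J,r)$, where $J$ is a closed interval of positive length and $r$ is a time, such that every box $B$ satisfies either $J\cap\eta(B)=\emptyset$, or else $J\Subset\eta(B)$, $t(B)<r$ and $e(B)\neq r$. The probe \emph{sees} the boxes $B$ with $J\Subset\eta(B)$ and $e(B)>r$.

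We construct an admissible family and finitely many probes with pairwise disjoint intervals, such that in every proper coloring some probe sees at least $k$ colors. For $k=1$, take one box and one probe that sees it.

Let $\cF$ be such a family for $k$. For each of its probes $P=(J,r)$, choose $\epsilon>0$ so that $e(B)>r+\epsilon$ for all boxes $B$ seen by $P$. Choose also an interval $X_P$, disjoint from all $\xi(B)$ with $B\in\cF$ and from the intervals chosen for the other probes. Add a translated and rescaled copy $\cF_P$ of $\cF$ and its probes. Place its $\xi$-intervals in the interior of $X_P$, its $\eta$-intervals and probe intervals in the interior of $J$, and all of its times in $(r,r+\epsilon/4)$.

For each probe $Q=(J_Q,r_Q)$ of $\cF_P$, choose disjoint intervals $J_1,J_2\Subset J_Q$ and an interval $J_3\Subset J_2$. Add a box $B_Q$ with
\[
\xi=X_P,\qquad\eta=J_2,\qquad s=r_Q,\qquad t=r+\epsilon/2,\qquad e=r+\epsilon.
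\]
The probes of the enlarged family are the pairs $(J_1,r_Q)$ and $(J_3,r+3\epsilon/4)$. The first sees the boxes seen by $P$ or by $Q$. The second sees $B_Q$ and the boxes seen by $P$.

Property (A1) holds by the choice of intervals. Property (A2) holds because the boxes of $\cF_P$ end before $t(B_Q)$. For (A3), note that every new box starts no earlier than the time of each probe inside which it was placed. The only meetings not contained in $\cF$ or in one copy $\cF_P$ are those of $B_Q$ with the boxes seen by $Q$, and these satisfy (A4).

Fix a proper coloring. Some probe $P$ of $\cF$ sees at least $k$ colors, and so does some probe $Q$ of $\cF_P$. If together they see more than $k$ colors, use $(J_1,r_Q)$. Otherwise they see the same $k$ colors, the box $B_Q$ has a different one, and we use $(J_3,r+3\epsilon/4)$.
\end{proof}

\section{Order dimension}\label{sec:dimension}

The whole of this section is devoted to the following theorem.

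\begin{theorem}\label{thm:dimension}
For all $d\geq4$ and $k\geq1$ there is a $d$-regular congruence uniform lattice of order dimension at least $k$.
\end{theorem}

The proof has three parts. We build a lattice $K$ in which each box is an interval, we double these intervals to get a lattice $N$ of large dimension, and we find a pipe system for $N$.

Fix a family $\cF$ given by Lemma~\ref{lem:burling}, with all intervals $\xi(B)$ and $\eta(B)$ inside $(0,1)$. Decrease all $s$-values and increase all $e$-values by the same small amount, so that the sets of $s$-values, $t$-values and $e$-values are disjoint. Only the order of the times matters. We may therefore assume that the $s$-values and $e$-values are positive multiples of $3$, and that the $t$-values lie in $\frac32+3\mathbb Z$. Let $T$ be an integer larger than all of them.

\subsection{The lattice $K$}

A \emph{wall} is a real number together with an interval of integer times during which it is \emph{alive}. It is \emph{born} at the first of these times and \emph{dies} at the last. For a sufficiently small $\epsilon>0$, we use the following walls, where $B$ ranges over $\cF$. Repeated walls are identified.
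\[
\begin{array}{l|l|l}
&\xi\text{-walls}&\eta\text{-walls}\\\hline
\text{permanent}&0\text{ and }1,\text{ alive on }[0,T]&0\text{ and }1,\text{ alive on }[0,T]\\
\text{long}&\text{ends of }\xi(B),\text{ alive on }[0,e(B)]&\text{ends of }\eta(B),\text{ alive on }[s(B),T]\\
\text{markers}&\min\xi(B)+\epsilon,\text{ alive at }s(B)\text{ only}&\max\eta(B)-\epsilon,\text{ alive at }e(B)\text{ only}
\end{array}
\]
Conditions (A1)--(A4) and this table are preserved if we reverse time, reflect both coordinates, and exchange $\xi$ with $\eta$. We call this operation the \emph{mirror symmetry}.

The $\xi$-walls alive at time $z$ cut $\mathbb R$ into closed intervals, which we call the \emph{$\xi$-gaps} at time $z$. The $\eta$-gaps are defined likewise. A gap at time $z$ is \emph{new} if $z=0$ or its lower wall is born at $z$. It is \emph{final} if $z=T$ or its upper wall dies at $z$. It is \emph{stable} if it is neither new nor final.

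No gap is both new and final. This is clear at times $0$ and $T$. At any other time, the lower wall of a new $\xi$-gap is a marker. Only markers die at that time, and two markers are never consecutive walls. The case of $\eta$-gaps is the mirror image.

Let $K$ consist of the triples $(z,\xi,\eta)$, where $0\leq z\leq T$ is an integer and $\xi,\eta$ are gaps at time $z$, together with eight more elements attached below the corners as in $\Grid$. We put $(z,\xi,\eta)\leq(z',\xi',\eta')$ if $z\leq z'$ and no wall alive at both times has the first triple on its upper side and the second on its lower side. The triples with fixed $z$ form a \emph{layer}. Within a layer, those with fixed $\eta$ form a \emph{row} and those with fixed $\xi$ form a \emph{column}. A triple is \emph{inner} if both of its gaps are bounded.

\begin{lemma}\label{lem:K}
The poset $K$ is a congruence uniform lattice. Its edges between triples are of three kinds.
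\begin{enumerate}
\item A \emph{horizontal} edge replaces $\xi$ by the next gap in the same layer.
\item A \emph{vertical} edge replaces $\eta$ by the next gap in the same layer.
\item A \emph{temporal} edge goes up from $(z,\xi,\eta)$ whenever neither gap is final. It replaces each gap by the lowest gap at time $z+1$ that is not separated from it by a wall alive at both times.
\end{enumerate}
A triple has one lower temporal edge if neither of its gaps is new, and none otherwise.
\end{lemma}
\begin{proof}
With only the permanent walls, we have $\Grid(\{0,1,2\},\{0,1,2\},\{0,\dots,T\})$. Insert the long walls in order of decreasing lifetime, and then the markers. When a wall is inserted, it lies in a single gap throughout its life, and both walls of that gap are alive throughout this period. The triples that use this gap during this period therefore form an interval, and inserting the wall doubles that interval. The description of the edges follows by induction from Lemma~\ref{lem:covers}.
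\end{proof}

\subsection{The lattice $N$}

For $B\in\cF$, consider the triples $(z,\xi,\eta)$ with $s(B)\leq z\leq e(B)$, $\xi\subseteq\xi(B)$ and $\eta\subseteq\eta(B)$. Remove the one in layer $s(B)$ that lies below the $\xi$-marker of $B$, and the one in layer $e(B)$ that lies above the $\eta$-marker of $B$. Call the remaining set $I_B$. We say that $B$ is \emph{wide} in the layers $s(B)\leq z<t(B)$, and \emph{tall} in the layers $t(B)<z\leq e(B)$.

\begin{lemma}\label{lem:IB}
The set $I_B$ is an interval $[\alpha_B,\beta_B]$ of $K$ with the following properties.
\begin{enumerate}
\item Each wide layer of $I_B$ is a segment of the row $\eta(B)$. This gap is new at time $s(B)$ and stable in the other wide layers. The tall layers satisfy the mirror statement. The two layers next to $t(B)$ have one element each.
\item A temporal edge with one end in $I_B$ has both ends in $I_B$.
\item For $A\neq B$, the intervals $I_A$ and $I_B$ intersect if and only if $A$ and $B$ meet. With the names of \textup{(A4)}, a common element has the form $(z,\xi(A),\eta(B))$, where $A$ is tall and $B$ is wide. Both of its horizontal neighbors lie in $I_B$, and both of its vertical neighbors lie in $I_A$. No element lies in three of the intervals.
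\end{enumerate}
\end{lemma}
\begin{proof}
By (A3), no $\eta$-wall in the interior of $\eta(B)$ is alive at a time $z\leq\lceil t(B)\rceil$. By (A2), no $\xi$-wall in the interior of $\xi(B)$ is alive at a time $z\geq\lfloor t(B)\rfloor$. This gives (1). Let $\alpha_B$ be the first element of $I_B$ in layer $s(B)$, and let $\beta_B$ be the last in layer $e(B)$. The four long walls of $B$ are alive throughout $[s(B),e(B)]$, so $I_B=[\alpha_B,\beta_B]$.

For (2), a temporal edge within this period does not cross those four walls. No temporal edge arrives at $I_B$ in layer $s(B)$, since $\eta(B)$ is new there. The element removed from that layer has a final $\xi$-gap, so no temporal edge leaves it. The situation in layer $e(B)$ is the mirror image.

For (3), if the intervals intersect then the boxes meet. Conversely, suppose that $A$ and $B$ meet, and name them as in (A4). At each common time $z$ we have $t(A)<s(B)\leq z\leq e(A)<t(B)$. So $A$ is tall and $B$ is wide, and their segments cross at $(z,\xi(A),\eta(B))$. The two relations $\Subset$ show that this element is not an end of either segment. Among three boxes with a common element, two would be both wide or both tall, which we have just excluded.
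\end{proof}

Let $N=K[\{I_B\mid B\in\cF\}]$. This lattice is congruence uniform.

\begin{proposition}\label{prop:dimN}
The order dimension of $N$ is at least $k$.
\end{proposition}
\begin{proof}
We use the standard coloring bound for order dimension. The elements $\alpha_B$ and $\beta_B$ lie in no interval of the family other than $I_B$. Put $j_B=\alpha_B^1$ and $m_B=\beta_B^0$, so that $j_B\not\leq m_B$. If distinct boxes $A$ and $B$ meet, choose $x\in I_A\cap I_B$. Then $j_A\leq(x,\{I_A\})\leq m_B$, and similarly $j_B\leq m_A$.

Given linear orders whose intersection is $N$, color each box $B$ by one of them in which $m_B<j_B$. If two boxes that meet had the same color, that order would satisfy $j_A\leq m_B<j_B\leq m_A<j_A$. So the coloring is proper, and there are at least $k$ orders.
\end{proof}

\subsection{A pipe system for $N$}

We use the words layer, row, column and inner for the corresponding elements of $N$. An edge of $N$ over an edge of $K$ has the same kind as that edge. An edge $(x,S)\lessdot(x,S\cup\{I_B\})$ is declared \emph{vertical} if $B$ is wide in that layer, and \emph{horizontal} if $B$ is tall. For a given box, write $a_z$ and $b_z$ for the first and last elements of its wide layer $z$. Lemmas~\ref{lem:covers} and~\ref{lem:IB} give the following description.

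\begin{enumerate}
\item[$(*)$] An inner element of $N$ has a lower or an upper temporal edge exactly when its image in $K$ does, and at most one of each. It has exactly one lower and one upper horizontal edge, and exactly one lower and one upper vertical edge, apart from the following exceptions and their mirror images. In a wide layer of a box, $a_z^1$ has no lower horizontal edge and $b_z^0$ has no upper horizontal edge.
\end{enumerate}

We deal with the exceptions by leaving certain paths out of the pipe system.

\begin{definition}
The \emph{upper thread} of $B$ is the path that climbs from $\alpha_B^1$ to layer $\lceil t(B)\rceil$, taking a temporal edge whenever possible and a horizontal edge otherwise. The \emph{lower thread} of $B$ descends by the same rule from the lower copy of the element of $I_B$ in layer $\lceil t(B)\rceil$, and stops on reaching layer $s(B)$. The mirror images of these definitions give two more \emph{threads} of $B$.
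\end{definition}

The element $b_z$ always has an upper temporal edge, and $a_z$ has a lower one when $z>s(B)$. By Lemma~\ref{lem:K}, the upper thread therefore stays in the upper copy of $I_B$, and it arrives in each wide layer $z>s(B)$ at $a_z^1$. The lower thread stays in the lower copy, and it arrives in each wide layer at $b_z^0$. The mirror threads overlap these two only in the two temporal edges that cross the time $t(B)$.

\begin{definition}
An edge of $N$ is \emph{selected} if it lies on no thread and is one of the following:
\begin{itemize}
\item a temporal edge between inner elements;
\item a horizontal edge in a row whose gap $\eta$ is bounded and stable;
\item a vertical edge in a column whose gap $\xi$ is bounded and stable.
\end{itemize}
Let $\Pi$ consist of the individual selected temporal edges, the maximal paths of selected horizontal edges, and the maximal paths of selected vertical edges.
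\end{definition}

\begin{proposition}\label{prop:Npipes}
In a suitable order, $\Pi$ is a pipe system for $N$.
\end{proposition}
\begin{proof}
\emph{Step 1: the members of $\Pi$ are pipes.} This is clear for single edges. A horizontal path lies over a row of $K$, which is an interval and a chain. Each tall box meets this row in at most one element, so doubling the tall boxes leaves a chain. The wide boxes then double disjoint segments of that chain. A horizontal path meets at most one copy of such a segment. If it meets the lower copy it ends there, and if it meets the upper copy it starts there. In either case, the interval between its endpoints avoids the other copy. So the path is an interval. Vertical paths are the mirror image.

\emph{Step 2: elements that are not inner.} The eight added elements have degree $4$, and so do the triples with two unbounded gaps. They lie on no selected edge. A triple with exactly one unbounded gap has three edges in its layer. If its bounded gap is not stable, it has one temporal edge, and hence degree $4$, and it lies on no selected edge. If its bounded gap is stable, it has two temporal edges and exactly one selected edge. It then has type $(2,3)$ and starts a pipe, or has type $(3,2)$ and ends one. So (P1) and (P2) hold at all these elements.

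\emph{Step 3: inner elements on no thread.} Such an element is not one of the exceptions in $(*)$. Its two horizontal edges are both selected or both unselected, and so are its two vertical edges. It starts a pipe exactly when it has an upper temporal edge, that is, three upper covers. It ends a pipe exactly when it has three lower covers. So (P1) and (P2) hold. The same reasoning applies at an element that threads cross \emph{straight}, by which we mean along two horizontal edges or along two vertical edges.

\emph{Step 4: the remaining elements on threads.} By the mirror symmetry, it is enough to treat an element $v$ in a wide layer $z$ of $B$, at which the upper or lower thread of $B$ has a temporal edge. Let $\xi$ be its $\xi$-gap. We claim that
\begin{equation}\label{eq:column}
\xi\neq\xi(A)\quad\text{for every box $A$ that is tall in layer $z$.}
\end{equation}
Suppose that $\xi=\xi(A)$. Since $t(A)<z<t(B)$, properties (A1) and (A2) give $\xi\Subset\xi(B)$, so $v$ lies over neither $a_z$ nor $b_z$. Thus the thread reached this column by a horizontal step. For the upper thread, this means that the lower wall of $\xi$ dies at $z$. Then $z=e(A)$ and $\xi$ is final, so the thread cannot leave this column by a temporal edge. For the lower thread, it means that the upper wall of $\xi$ is born at $z$, which is false for a long $\xi$-wall. This proves \eqref{eq:column}. In particular, $v$ lies on no thread of another box.

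Suppose first that $z>s(B)$, so that the row of $v$ is stable. The two vertical edges of $v$ are both selected or both unselected. By $(*)$, the possibilities are as follows. Here we read each thread upward, and write T for temporal and H for horizontal.
\[
\begin{array}{l|c|c|l|l}
\text{thread}&\text{edges at }v&\text{type of }v&\text{pipe ending at }v&\text{pipe starting at }v\\\hline
\text{upper}&\mathrm{T,T}&(2,3)&\text{none}&\text{horizontal}\\
\text{upper}&\mathrm{T,H}&(2,2)&\text{none}&\text{none}\\
\text{upper}&\mathrm{H,T}&(2,3)&\text{none}&\text{horizontal}\\
\text{upper}&\mathrm{H,T}&(3,3)&\text{temporal}&\text{horizontal}\\
\text{lower}&\mathrm{T,T}&(3,2)&\text{horizontal}&\text{none}\\
\text{lower}&\mathrm{H,T}&(2,2)&\text{none}&\text{none}\\
\text{lower}&\mathrm{T,H}&(3,2)&\text{horizontal}&\text{none}\\
\text{lower}&\mathrm{T,H}&(3,3)&\text{horizontal}&\text{temporal}
\end{array}
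\]
In the first two lines $v=a_z^1$, and in the fifth and sixth $v=b_z^0$. Every line agrees with (P1) and (P2).

If $z=s(B)$, then the row is new and has no selected horizontal edges. The element $\alpha_B^1$ has type $(1,3)$. Its column is also new and its temporal edge is on a thread, so it lies on no pipe. The element $b_z^0$ has type $(2,2)$. Its temporal edge is on a thread, so no pipe starts or ends there. This completes the proof of (P1) and (P2).

\emph{Step 5: the order.} List first the pipes with no inner endpoint, then the other horizontal and vertical pipes, and last the temporal edges. Pipes pass only through inner elements, and a temporal edge passes through nothing. It remains to consider a pipe passing through an inner endpoint $v$ of a horizontal pipe, the vertical case being the mirror image. The passing pipe is vertical, and $v$ is one of the elements of Step~4. By \eqref{eq:column}, the column of $v$ meets no tall box. So this column contains no vertical edge of a thread, and none of its inner elements lacks a vertical edge. The passing pipe therefore has no inner endpoint, and it was listed earlier. This proves (P3).
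\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By Propositions~\ref{prop:Npipes} and~\ref{prop:pipes}, a sequence of interval doublings turns $N$ into a $4$-regular lattice $L$. The lattice $L\times\mathbf 2^{d-4}$ is congruence uniform and $d$-regular. It contains $N$ as a subposet, so its order dimension is at least $k$ by Proposition~\ref{prop:dimN}.
\end{proof}

\section{Degree at most three}\label{sec:three}

This section shows that the bound $d\geq4$ in Theorems~A and~B cannot be lowered. No form of semidistributivity is assumed.

\begin{theorem}\label{thm:three}
For $d\leq3$, the Hasse diagram of every finite $d$-regular lattice is the graph of a simple $d$-polytope, and the order dimension of such lattices is bounded.
\end{theorem}

For $d\leq2$ the Hasse diagram is a point, an edge or a cycle, and the dimension is at most two. For the rest of the section, let $L$ be $3$-regular.

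\begin{lemma}\label{lem:free}
Let $x\in L$ have type $(1,2)$, and let $z$ be an upper cover of $x$. Then some $w$ incomparable to $x$ satisfies $z\not\leq x\vee w$.
\end{lemma}
\begin{proof}
Take a counterexample with $x$ maximal, and let $z'$ be the other upper cover of $x$. A second lower cover $w$ of $z'$ would be incomparable to $x$, and would give $z\leq x\vee w=z'$. So $z'$ has type $(1,2)$. If $w$ is incomparable to $z'$, then either $w$ is incomparable to $x$ or $w\geq z$. In both cases $z'\vee w\geq z\vee z'$. So $z'$, with any of its upper covers below $z\vee z'$, is a larger counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We draw the Hasse diagram one element at a time. Let $J$ be a nonempty order ideal with $\hat1\notin J$. Consider the edges with lower end in $J$. Those that leave $J$ are called \emph{free}, and are given separate ends. We maintain a crossing-free drawing of these edges in a disc, with the following properties.
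\begin{enumerate}
\item There are at least two free edges, and they end on the boundary. Each edge borders two distinct regions.
\item The regions correspond bijectively to the pairs $\{y,y'\}$ of distinct upper covers of a common element $b\in J$. We call $\tau(F)=y\vee y'$ the \emph{target} of the corresponding region $F$.
\item The region $F$ is bounded by two saturated chains in $[b,\tau(F)]$ that begin with $b\lessdot y$ and $b\lessdot y'$. Either both end at $\tau(F)\in J$, or they end in consecutive free edges. In the second case we call $F$ \emph{open}.
\end{enumerate}
For $J=\{\hat0\}$ we draw three radii. For the inductive step, let $x\neq\hat1$ be minimal outside $J$. Note that if an open region has target $x$, then both of its free edges lead to $x$.

\emph{Case 1: $x$ has type $(1,2)$.} Let $F$ and $F'$ border the edge into $x$. Their targets are strictly above $x$. We claim that for each $w$ incomparable to $x$, one of these targets is at most $x\vee w$.

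Among the edges $u\lessdot u'$ with $u<x$, $u'\not\leq x$ and $u'\leq x\vee w$, choose one with $u$ maximal. Such edges exist, with $u=x\wedge w$. Choose $u''$ with $u\lessdot u''\leq x$. The region of $\{u',u''\}$ has a target that is at most $x\vee w$ and is not at most $x$. By the maximality of $u$, its boundary chain through $u''$ stays below $x$ until it reaches $x$. So this region is $F$ or $F'$, which proves the claim.

By Lemma~\ref{lem:free}, no upper cover of $x$ lies below both targets. Hence $\tau(F)\wedge\tau(F')=x$, and each target lies above exactly one of the two upper covers. Draw the two edges out of $x$ along the corresponding regions, with a new open region between them.

\emph{Case 2: $x$ has type $(2,1)$.} Let $y,y'$ be the lower covers of $x$, and let $z$ be its upper cover. Choose an upper cover of $y\wedge y'$ that is at most $y$, and another that is at most $y'$. Their join is at most $x$, but it is at most neither $y$ nor $y'$, so it equals $x$. The corresponding region $G$ is open, and its free edges are the two edges into $x$.

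If these were the only free edges, every maximal chain would pass through $x$ and then $z$. The element $z$ would have type $(1,2)$ and be comparable to all elements, contrary to Lemma~\ref{lem:free}. So there are at least three free edges. The other regions $F$ and $F'$ at the two edges into $x$ are then distinct, and their targets are at least $z$. Close $G$ at $x$, and draw the edge $x\lessdot z$ between $F$ and $F'$.

When $J=L\setminus\{\hat1\}$, there are three free edges and three open regions, all with target $\hat1$. Collapsing the boundary of the disc to $\hat1$ gives a drawing on the sphere. In this drawing, the two regions at any edge $y\lessdot x$ have targets whose meet is $x$. Different edges into the same element border different pairs of regions. Hence two regions share at most one edge, and the planar dual has no loops or multiple edges. The Hasse diagram is thus $3$-edge-connected and, being cubic, $3$-connected. By Steinitz's theorem, it is the graph of a $3$-polytope, which is simple.

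Blake, Micek and Trotter \cite{BMT} proved that a poset with a planar cover graph and a unique minimal element has dimension bounded by a linear function of its standard example number. This number is the largest $m$ for which the poset contains the standard example $S_m$, which has elements $a_1,\dots,a_m,b_1,\dots,b_m$ with $a_i\leq b_j$ exactly when $i\neq j$. In a lattice, the $m$ joins $\bigvee_{i\neq j}a_i$ lie below $m$ distinct lower covers of $\bigvee_ia_i$. So $m\leq3$ in $L$, and the dimension of $L$ is bounded.
\end{proof}

\section{Torsion classes}\label{sec:tors}

We return to the lattice $\MTub(C_n)$, where $C_n$ is the cycle with its vertices labeled $1,\dots,n$ in cyclic order. For $n=3$ it is the weak order of type $A_2$, which is a lattice of torsion classes \cite{Miz}.

\begin{theorem}\label{thm:tors}
For $n\geq4$ there is no finite-dimensional algebra $\Lambda$ with $\MTub(C_n)\cong\tors\Lambda$.
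\end{theorem}

The obstruction is the following known property of torsion classes; compare \cite{DIRRT}.

\begin{lemma}\label{lem:serre}
If $\cS\in\tors\Lambda$ is a join of atoms, then $\cS\wedge(\cX\vee\cY)=(\cS\wedge\cX)\vee(\cS\wedge\cY)$ for all $\cX,\cY\in\tors\Lambda$.
\end{lemma}
\begin{proof}
Every nonzero torsion class contains a simple module. So $\cS$ consists of the modules whose composition factors lie in some fixed set, and it is closed under subquotients. A module in $\cX\vee\cY$ has a filtration with factors in $\cX\cup\cY$. If the module lies in $\cS$, then so do these factors. This gives one inclusion, and the other holds in any lattice.
\end{proof}

We recall what we need from \cite{A+}. For a maximal tubing $\cK$, write $i\leq_\cK j$ if $i$ lies in the smallest tube of $\cK$ containing $j$. Adjacent vertices of $C_n$ are always comparable in this order. A pair $(i,j)$ with $i<j$ is an \emph{inversion} if $j<_\cK i$, and a \emph{coinversion} if $i<_\cK j$. By \cite[Theorem~B]{A+}, we have $\cJ\leq\cK$ if and only if no inversion of $\cJ$ is a coinversion of $\cK$. By \cite[Section~9]{A+}, for $1\leq i\leq n-1$ there are join irreducible elements $\cJ_{i,1}$ and $\cJ_{i,2}$ with $\hat0\lessdot\cJ_{i,1}\lessdot\cJ_{i,2}$. Their inversion sets are
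\[
\inv(\cJ_{i,1})=\{(i,i+1)\},\qquad
\inv(\cJ_{i,2})=\begin{cases}\{(i,i+1),(i,i+2)\}&\text{if }i\leq n-2,\\ \{(n-2,n),(n-1,n)\}&\text{if }i=n-1.\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm:tors}]
Put $(a,b,c)=(n-3,n-2,n-1)$, and let
\[
\cS=\cJ_{b,1}\vee\cJ_{c,1},\qquad\cX=\cJ_{a,2},\qquad\cY=\cJ_{c,1},\qquad\cZ=\cJ_{c,2}.
\]
We have $n<_\cS c<_\cS b$, so $\cZ\leq\cS$.

Let $\cK=\cX\vee\cY$. Then $n<_\cK c$. Suppose that $b<_\cK n$. The smallest tube containing $n$ then contains $b$ but not $c$. Being connected, it contains $a$. So $a<_\cK c$, which contradicts $\cX\leq\cK$. Thus neither $(b,n)$ nor $(c,n)$ is a coinversion of $\cK$, and $\cZ\leq\cK$.

Finally, consider the maximal tubing whose tubes are the initial segments of the word $1,\dots,a,n,c,b$. It lies above $\cS$. It does not lie above $\cJ_{a,1}$, which is the only atom below $\cX$. Hence $\cS\wedge\cX=\hat0$, and
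\[
\cS\wedge(\cX\vee\cY)\geq\cZ>\cY=(\cS\wedge\cX)\vee(\cS\wedge\cY).
\]
The theorem follows from Lemma~\ref{lem:serre}.
\end{proof}

\section{Future work}\label{sec:future}

The obstruction in Theorem~A is topological. We do not know whether a regular congruence uniform lattice whose Hasse diagram is the dual graph of a simplicial sphere must come from a polytope. When it does, one can also ask whether the order is induced by a linear functional on some realization.

We have not decided whether the lattices of Theorem~B can be chosen to be polytopal. In particular, our results leave open whether the order dimension of a finite lattice $\tors\Lambda$ is bounded in terms of the number of simple $\Lambda$-modules.

Proposition~\ref{prop:pipes} is special to degree four. An analogue in higher degree might decide whether every congruence uniform lattice is an interval of a regular one.

\end{document}
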